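\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[square]{natbib}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\phase}{phase}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{A short proof that alternating projections solve\\ Gaussian phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the recovery of a vector of $\C^n$ from the moduli of $m$ complex Gaussian linear measurements. Waldspurger proved that, for $m\geq Cn$, alternating projections started from a spectral estimate converge linearly to the solution with high probability. We give a short proof of this theorem. The relative error of one iteration is bounded by a single Lipschitz function of the measurements, the same at all small distances from the solution, and Gaussian concentration does the rest. The same concentration lemma handles the initialization. We also give a short proof of her second theorem, on the regime $m\geq Cn^2$, in a more general form: when $m\geq Cn/\mu^2$, every starting point whose correlation with the solution is at least $\mu$ leads to exact recovery.
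\end{abstract}

\section{Introduction}

Many inverse problems are solved in practice by non-convex iterations that are much easier to run than to analyze. Phase retrieval is a standard example. An unknown $x_0\in\C^n$ must be found, up to a global phase, from the numbers
\begin{equation*}
b_i=|\scal{a_i}{x_0}|,\qquad i=1,\dots,m,
\end{equation*}
where the sensing vectors $a_i$ are known. The classical method is that of alternating projections \citep{gerchberg,fienup}.

For Gaussian sensing vectors, recovery guarantees were first obtained for other algorithms: convex relaxations \citep{phaselift}, alternating projections with fresh measurements at each step \citep{netrapalli}, and gradient methods with a spectral initialization \citep{wirtinger,chen_candes,zhang_liang}. \citet{w} then proved that the classical method itself succeeds with an optimal number of measurements. The purpose of this article is to give a simpler proof of her theorem.

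\begin{thm*}[See Corollary \ref{cor:main}]
There are absolute constants $C_1,C_2,M>0$ with the following property. Take $m\geq Mn$ independent complex Gaussian sensing vectors, and start alternating projections from the truncated spectral estimate of \citet{chen_candes}. With probability at least $1-C_1\exp(-C_2m)$, the iterates satisfy
\begin{equation*}
\forall t\geq 1,\qquad \inf_{\phi\in\R}\|e^{i\phi}x_0-z_t\|\leq (9/10)^t\|x_0\|.
\end{equation*}
\end{thm*}

The article \citep{w} contains a second result: when $m\geq Mn^2$, any starting point whose correlation with $x_0$ is at least $n^{-1/2}$ will do. We also reprove it, as the case $\mu=n^{-1/2}$ of the next statement.

\begin{thm*}[Informal, see Corollary \ref{cor:weak}]
Let $0<\mu\leq1$ and $m\geq Mn/\mu^2$. With probability at least $1-C_1\exp(-C_2\mu^2m)$, alternating projections converge from every $z_0\neq0$ such that $|\scal{x_0}{z_0}|\geq\mu\|x_0\|\,\|z_0\|$. The convergence is linear after $O(\log(1/\mu))$ iterations.
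\end{thm*}

\medskip

We now compare the proofs with earlier ones. The closest work is \citep{w} and its shorter version \citep{w_short}, which prove the first theorem in the same way. The later analyses of random initialization by \citet{zhang_batch,zhang_random} quote its local convergence statement. Waldspurger bounds the error on each phase by a linear term plus an indicator function, and treats the two separately. For the indicator, she bounds from below the mass of $b$ on all large sets of coordinates, and from above the norm of all submatrices with few rows; each estimate takes a union bound over subsets. For the linear term, she combines three further random matrix estimates. The guarantee for the initialization is imported from \citep{chen_candes}.

We keep her starting point: Lemma \ref{lem:phase} below is her Lemma 3.2, with a ramp in place of the indicator. None of the subsequent estimates is then needed. Once divided by the size of the perturbation, the ramp is monotone in this size, so only one scale has to be examined. At this scale the whole bound is one Lipschitz function of a Gaussian vector, whose mean is below $0.9\sqrt m$. A single concentration lemma concludes, and it proves the initialization guarantee too. That lemma is the net argument from the proof of Dvoretzky's theorem by \citet{milman}. Lipschitz relaxations of indicators have been used for other phase retrieval algorithms, for instance in \citep{chen_candes,zhang_liang,jeong}.

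For the second theorem, we follow \citep{w} in tracking the scalar product between $x_0$ and the iterate. There, its fluctuations are controlled by a long chaining argument, and its mean by a computer-assisted estimate. We write the phase as an average of signs, a device we take from the work of \citet{haagerup} on the complex Grothendieck constant (see also \citealp{friedland}). The fluctuations then reduce to the textbook Vapnik--Chervonenkis (VC) bound for half-spaces; VC bounds already appear in phase retrieval in \citep{bahmani,duchi,tan}. For the mean, we give a closed formula from which the required inequality can be read.

\medskip

Section \ref{s:setup} fixes the model and a convenient normalization. The first theorem is proved in Section \ref{s:with} and Appendix \ref{a:with}, the second in Section \ref{s:without} and Appendix \ref{a:without}. The first proof does not depend on the second.

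\subsection{Notations}

We write $\scal{x}{y}=x^*y$. The Euclidean norm is $\|\cdot\|$, the operator norm is $|||\cdot|||$, and $A^\dag$ is the pseudo-inverse of $A$. The modulus, the imaginary part, the square root and the positive part $(\cdot)_+$ act on vectors entry by entry, and $\odot$ is the entrywise product. For a nonzero $y\in\C$, $\phase(y)=y/|y|$. For $y\in\C^k$, we set
\begin{equation*}
E_{\phase}(y)=\{u\in\C^k:\ |u_1|=\dots=|u_k|=1\mbox{ and }y=|y|\odot u\}.
\end{equation*}
A complex random vector or matrix is \emph{standard Gaussian} if the real and imaginary parts of its entries are independent, with law $\mathcal N(0,1/2)$.

\section{Problem setup\label{s:setup}}

\subsection{Phase retrieval problem}

Let $x_0\in\C^n$ be fixed and nonzero. We assume $n\geq2$, the case $n=1$ being trivial. The matrix $A\in\C^{m\times n}$, with rows $a_i^*$, is standard Gaussian, and we observe $b=|Ax_0|$. The quality of an estimate $x$ is measured by its distance to the solutions or, if $x\neq0$, by its correlation with them:
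\begin{equation*}
d(x)=\inf_{\phi\in\R}\|e^{i\phi}x_0-x\|,\qquad
\rho(x)=\frac{|\scal{x_0}{x}|}{\|x_0\|\,\|x\|}.
\end{equation*}
We need the usual bound on the singular values of $A$.

\begin{prop}\label{prop:singular}
If $0<\eta\leq1$ and $m\geq72n/\eta^2$, then $|||\frac1mA^*A-\Id|||\leq\eta$ with probability at least $1-2\exp(-\eta^2m/72)$.
\end{prop}

\begin{proof}
The real matrix $B=\sqrt2\,(\Re A\ \ \Im A)$ has independent $\mathcal N(0,1)$ entries. By \citep[Theorem II.13]{davidson}, its singular values are within $\sqrt{2n}+s$ of $\sqrt m$ with probability at least $1-2e^{-s^2/2}$. With $s=\eta\sqrt m/6$, this gives $|||\frac1mB^*B-\Id|||\leq\eta$. Finally, $A=BJ$ for the isometry $J:x\mapsto(x,ix)/\sqrt2$.
\end{proof}

\subsection{Alternating projections}

One iteration projects $Ax$ onto $\{y:|y|=b\}$, then onto the range of $A$. In terms of $x$, it returns
\begin{equation*}
x^+=A^\dag(b\odot u),\qquad u\in E_{\phase}(Ax).
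\end{equation*}
We call any such $x^+$ a \emph{successor} of $x$. It is unique when $Ax$ has no zero entry, and our results hold whatever phases are given to zero entries. The algorithm produces a sequence $(z_t)_{t\geq0}$ in which $z_{t+1}$ is a successor of $z_t$. Multiplying $x$ by $\lambda\neq0$ multiplies its successors by $\phase(\lambda)$, which affects neither $d(x^+)$ nor $\rho(x^+)$.

\subsection{Normalization}

By homogeneity and unitary invariance, we may take $x_0=(1,0,\dots,0)$. Next, multiplying the rows of $A$ by complex numbers of modulus one changes neither $b$, nor the matrices $a_ia_i^*$, nor the successors of any vector. We use this freedom to make the first column of $A$ nonnegative. Conditionally on that column, the law of the other ones is unchanged. In all the proofs below, we therefore assume
\begin{equation}\label{eq:normal}
x_0=(1,0,\dots,0),\qquad A=(b\ \ G),
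\end{equation}
where $G\in\C^{m\times(n-1)}$ is standard Gaussian and independent of $b$. The $b_i$ are moduli of independent standard Gaussian variables, so the $b_i^2$ are exponential with mean $1$. We denote by $g\in\C^m$ a standard Gaussian vector independent of $b$.

\section{Alternating projections with spectral initialization\label{s:with}}

\subsection{Local convergence}

The main step is to show that, near the solution, each iteration reduces the error by a fixed factor.

\begin{thm}\label{thm:local}
There are $\epsilon\in(0,1)$ and $C_1,C_2,M>0$ such that, for $m\geq Mn$, the following holds with probability at least $1-C_1\exp(-C_2m)$. Whenever $d(x)\leq\epsilon\|x_0\|$, every successor of $x$ satisfies
\begin{equation*}
d(x^+)\leq\tfrac9{10}\,d(x).
\end{equation*}
\end{thm}

\begin{proof}
Let $\epsilon\leq0.01$, to be chosen below, and let $d(x)\leq\epsilon$. Write $x=\lambda\,(1,\tau v)$, with $\lambda\in\C$, $\tau\geq0$ and $v$ a unit vector of $\C^{n-1}$. Since $d(x)^2=(1-|\lambda|)^2+|\lambda|^2\tau^2$, we have $|\lambda|\geq0.99$ and
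\begin{equation}\label{eq:tau}
\tau\leq d(x)/0.99\leq2\epsilon.
\end{equation}
Up to a global phase, $x^+=A^\dag(b\odot u)$ with $u\in E_{\phase}(b+\tau Gv)$. As $A$ is almost surely injective, $x_0=A^\dag b$, so
\begin{equation}\label{eq:error}
d(x^+)\leq|||A^\dag|||\ \|b\odot u-b\|.
\end{equation}
We bound the entries of $b\odot u-b$ with an elementary inequality, proved in Paragraph \ref{ss:phase}.

\begin{lem}\label{lem:phase}
If $\beta\geq0$, $w\in\C$ and $u\in E_{\phase}(\beta+w)$, then
\begin{equation*}
\beta|u-1|\leq\tfrac54|\Im w|+(20|w|-2\beta)_+.
\end{equation*}
\end{lem}

We apply it to $\beta=b_i$ and $w=\tau(Gv)_i$. Because $2b_i\geq\tau b_i/\epsilon$ by \eqref{eq:tau}, the factor $\tau$ comes out:
\begin{equation}\label{eq:majorant}
\|b\odot u-b\|\leq\tau f(b,Gv),\qquad\mbox{where}\quad
f(b,w)=\tfrac54\|\Im w\|+\big\|(20|w|-b/\epsilon)_+\big\|.
\end{equation}
The function $f$ does not depend on $\tau$, and it is Lipschitz with constant $L=22+1/\epsilon$. By Jensen's inequality,
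\begin{equation*}
\frac{\E f(b,g)}{\sqrt m}\leq\frac5{4\sqrt2}+\Big(\E\,(20|g_1|-b_1/\epsilon)_+^2\Big)^{1/2}.
\end{equation*}
The first term is less than $0.884$. The second tends to $0$ with $\epsilon$, by dominated convergence. We fix $\epsilon$ so that $\E f(b,g)\leq0.885\sqrt m$.

It remains to pass from $g$ to $Gv$, uniformly in $v$. The next lemma is proved in Paragraph \ref{ss:net}.

\begin{lem}\label{lem:net}
For each $\eta\in(0,1]$, there are $C_2,M>0$ with the following property. If $m\geq Mn$ and $f:\R^m\times\C^m\to\R$ is $L$-Lipschitz, then, with probability at least $1-3\exp(-C_2m)$,
\begin{equation*}
\sup_{\|v\|=1}f(b,Gv)\leq\E f(b,g)+\eta L\sqrt m.
\end{equation*}
\end{lem}

We use it with $\eta=0.001/L$, and Proposition \ref{prop:singular} with $\eta=0.001$. With the announced probability, $f(b,Gv)\leq0.886\sqrt m$ for all unit $v$, and $|||A^\dag|||\leq1.001/\sqrt m$. Equations \eqref{eq:error}, \eqref{eq:majorant} and \eqref{eq:tau} then give
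\begin{equation*}
d(x^+)\leq0.887\,\tau\leq0.9\,d(x).\qedhere
\end{equation*}
\end{proof}

\subsection{Global convergence}

The truncated spectral initialization takes for $z_0$ an eigenvector associated with the largest eigenvalue of
\begin{equation}\label{eq:init}
Y=\frac1m\sum_{i=1}^m\omega_ia_ia_i^*,\qquad\omega_i=b_i^2\,1_{b_i^2\leq9\|b\|^2/m}.
\end{equation}
Its accuracy is due to \citet{chen_candes}. We derive it from Lemma \ref{lem:net}, to keep the article self-contained.

\begin{thm}\label{thm:init}
For each $\epsilon>0$, there are $C_1,C_2,M>0$ such that, for $m\geq Mn$, with probability at least $1-C_1\exp(-C_2m)$, some positive multiple $z$ of $z_0$ satisfies $d(z)\leq\epsilon\|x_0\|$.
\end{thm}

\begin{proof}
Outside an event of probability exponentially small in $m$,
\begin{equation*}
\frac89\leq\frac{\|b\|^2}m\leq\frac{10}9\qquad\mbox{and}\qquad
\frac1m\sum_ib_i^2(b_i^2-1)1_{b_i^2\leq8}\geq\frac34.
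\end{equation*}
The first property follows from Proposition \ref{prop:singular}. The second is Hoeffding's inequality, the summands being bounded with mean $1-73e^{-8}>0.97$. Fix such a $b$, and let $\bar\omega$ be the average of the $\omega_i$. The threshold in \eqref{eq:init} lies in $[8,10]$, so $\omega_i\leq10$ and
\begin{equation*}
x_0^*Yx_0-\bar\omega=\frac1m\sum_i\omega_i(b_i^2-1)\geq\frac34.
\end{equation*}

Let $\eta=\min(1/120,\epsilon/44)$ and $m\geq\eta^{-2}$. Since $G$ is independent of $b$, we can apply Lemma \ref{lem:net} to two functions of $w$ alone. The first, $\|\sqrt\omega\odot w\|$, is $\sqrt{10}$-Lipschitz, with mean at most $\sqrt{m\bar\omega}$. The second, $|\scal{w}{\omega\odot b}|$, has Lipschitz constant and mean at most $\|\omega\odot b\|\leq11\sqrt m$. With the announced probability, every unit vector $y=(0,v)$ thus satisfies
\begin{align*}
y^*Yy&=\tfrac1m\|\sqrt\omega\odot Gv\|^2\leq(\sqrt{\bar\omega}+\sqrt{10}\,\eta)^2\leq\bar\omega+30\eta\leq x_0^*Yx_0-\tfrac12,\\
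|y^*Yx_0|&=\tfrac1m|\scal{Gv}{\omega\odot b}|\leq11(m^{-1/2}+\eta)\leq22\eta.
\end{align*}
Write $z_0=\alpha x_0+\beta y$, with $y$ of this form and $\beta\geq0$. Its eigenvalue $\nu$ is at least $x_0^*Yx_0$, and $y^*Yz_0=\nu\beta$. Hence
\begin{equation*}
\beta/2\leq(\nu-y^*Yy)\beta=\alpha\,y^*Yx_0\leq22\eta|\alpha|.
\end{equation*}
So $\alpha\neq0$ and $d(z_0/|\alpha|)=\beta/|\alpha|\leq\epsilon$.
\end{proof}

The main theorem follows.

\begin{cor}\label{cor:main}
There are $C_1,C_2,M>0$ such that, for $m\geq Mn$, with probability at least $1-C_1\exp(-C_2m)$, alternating projections started from a main eigenvector $z_0$ of \eqref{eq:init} satisfy
\begin{equation*}
\forall t\geq1,\qquad d(z_t)\leq(9/10)^t\|x_0\|.
\end{equation*}
\end{cor}

\begin{proof}
Take the $\epsilon$ of Theorem \ref{thm:local} in Theorem \ref{thm:init}, and work on the intersection of the two events. Replacing $z_0$ by a positive multiple does not change its successors, so we may assume $d(z_0)\leq\epsilon\|x_0\|$. By induction, Theorem \ref{thm:local} applies to every iterate, and $d(z_t)\leq(9/10)^t\epsilon\|x_0\|$.
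\end{proof}

Only the conclusion of Theorem \ref{thm:init} was used, so any initialization with the same accuracy can be substituted.

\section{Alternating projections from a weakly correlated point\label{s:without}}

\subsection{Main result}

Far from the solution, the relevant quantity is the correlation $\rho$. It grows geometrically until Theorem \ref{thm:local} takes over.

\begin{thm}\label{thm:growth}
For each $\epsilon\in(0,1)$, there are $C_1,C_2,M,\kappa>0$ such that, for $\mu\in(0,1]$ and $m\geq Mn/\mu^2$, the following holds with probability at least $1-C_1\exp(-C_2\mu^2m)$. Whenever $\mu\leq\rho(x)\leq1-\epsilon$, every successor of $x$ is nonzero and satisfies
\begin{equation*}
\rho(x^+)\geq(1+\kappa)\rho(x).
\end{equation*}
\end{thm}

We first deduce the convergence of the algorithm.

\begin{cor}\label{cor:weak}
There are $C_1,C_2,M,\gamma>0$ such that, for $\mu\in(0,1]$ and $m\geq Mn/\mu^2$, the following holds with probability at least $1-C_1\exp(-C_2\mu^2m)$. For every starting point with $\rho(z_0)\geq\mu$,
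\begin{equation*}
\forall t>\gamma\log(1/\mu),\qquad d(z_t)\leq(9/10)^{t-\gamma\log(1/\mu)}\|x_0\|.
\end{equation*}
\end{cor}

\begin{proof}
Let $\epsilon$ come from Theorem \ref{thm:local}, apply Theorem \ref{thm:growth} with $\epsilon^2/2$, and work on the intersection of the two events. Let $T$ be the first index such that $\rho(z_T)>1-\epsilon^2/2$. For $t\leq T$, we have $1\geq\rho(z_t)\geq(1+\kappa)^t\mu$. So $T\leq\gamma\log(1/\mu)$, with $\gamma=1/\log(1+\kappa)$. Moreover, $d(z_T/\|z_T\|)^2=2-2\rho(z_T)<\epsilon^2$. Theorem \ref{thm:local} then gives $d(z_t)\leq(9/10)^{t-T}$ for all $t>T$.
\end{proof}

For $\mu=n^{-1/2}$, the condition reads $m\geq Mn^2$ and the failure probability is at most $C_1\exp(-C_2m/n)$. As $m/n\geq\max(n,\sqrt m)$ when $m\geq n^2$, this contains Theorem 4.1 and Corollary 4.2 of \citep{w}. For constant $\mu$, it shows that $O(n)$ measurements suffice as soon as the starting point has a fixed positive correlation with $x_0$.

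\subsection{Proof of Theorem \ref{thm:growth}}

\begin{proof}
Set $s_i(x)=1$ if $\Re(Ax)_i>0$, and $s_i(x)=-1$ otherwise. For every $\theta$,
\begin{equation*}
\cos\theta=\frac12\int_{-\pi/2}^{\pi/2}\sign(\cos(\theta-\phi))\cos\phi\,d\phi.
\end{equation*}
Indeed, both sides are even and $2\pi$-periodic, and for $\theta\in[0,\pi]$ the sign changes only at $\phi=\theta-\pi/2$. Consequently, any $u\in E_{\phase}(Ax)$ satisfies
\begin{equation}\label{eq:signs}
\Re u_i\geq\frac12\int_{-\pi/2}^{\pi/2}s_i(e^{-i\phi}x)\cos\phi\,d\phi,
\end{equation}
with equality if $(Ax)_i\neq0$. (Otherwise, the right-hand side is $-1$.)

We use two lemmas, proved in Paragraphs \ref{ss:vc} and \ref{ss:mean}. Expectations are taken with $x$ fixed.

\begin{lem}\label{lem:vc}
Let $S(x)=\frac1m\sum_ib_i^2s_i(x)$. There is an absolute constant $K$ such that, for any $\eta\in(0,1]$, with probability at least $1-\exp(Kn-\eta^2m/256)$,
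\begin{equation*}
\forall x\in\C^n,\qquad S(x)\geq\E S(x)-\eta.
\end{equation*}
\end{lem}

\begin{lem}\label{lem:mean}
If $\|x\|=1$ and $\scal{x_0}{x}=\rho\in[0,1]$, then
\begin{equation*}
\E\big(b_1^2\,\Re\phase((Ax)_1)\big)=\rho h(\rho),\qquad\mbox{where}\quad
h(\rho)=\frac32\int_0^{\pi/2}\cos^2\phi\,\sqrt{1-\rho^2\sin^2\phi}\ d\phi.
\end{equation*}
\end{lem}

The function $h$ is strictly decreasing, from $h(0)=3\pi/8$ to $h(1)=1$. We can thus define $\kappa\in(0,1/10)$ by $h(1-\epsilon)=1+2\kappa$. Note also that $\rho h(\rho)\leq\E b_1^2=1$. Let $\eta=\kappa\mu/3$. For $M$ large enough, the events of Proposition \ref{prop:singular} and Lemma \ref{lem:vc} both hold, with the announced probability.

Take $x$ with $\mu\leq\rho(x)\leq1-\epsilon$. After multiplication by a scalar, $\|x\|=1$ and $\scal{x_0}{x}=\rho=\rho(x)$. Let $x^+=A^\dag(b\odot u)$ be a successor. We have $A^*Ax^+=A^*(b\odot u)$ and $Ax_0=b$. We apply \eqref{eq:signs}, then Lemma \ref{lem:vc}, then the equality case of \eqref{eq:signs} inside the expectation, together with Lemma \ref{lem:mean}:
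\begin{equation*}
\Re\scal{x_0}{\tfrac1mA^*Ax^+}=\frac1m\sum_ib_i^2\,\Re u_i
\geq\frac12\int_{-\pi/2}^{\pi/2}S(e^{-i\phi}x)\cos\phi\,d\phi\geq\rho h(\rho)-\eta>0.
\end{equation*}
In particular, $x^+\neq0$. Since $|||\frac1mA^*A-\Id|||\leq\eta$, the left-hand side is at most $(\rho(x^+)+\eta)\|x^+\|$. For the same reason, $\|Ax^+\|\leq\|b\|=\|Ax_0\|$ implies
\begin{equation*}
\|x^+\|\leq\sqrt{\frac{1+\eta}{1-\eta}}\leq\frac1{1-\eta}.
\end{equation*}
Therefore
\begin{equation*}
\rho(x^+)\geq(1-\eta)(\rho h(\rho)-\eta)-\eta\geq\rho h(\rho)-3\eta\geq(1+2\kappa)\rho-\kappa\mu\geq(1+\kappa)\rho.\qedhere
\end{equation*}
\end{proof}

\appendix

\section{Technical lemmas for Section \ref{s:with}\label{a:with}}

\subsection{Proof of Lemma \ref{lem:phase}\label{ss:phase}}

If $|w|\geq\beta/5$, then $\beta|u-1|\leq2\beta\leq20|w|-2\beta$. Otherwise, $\Re(\beta+w)>4\beta/5$, so $u=e^{i\theta}$ with $|\theta|<\pi/2$, and
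\begin{equation*}
|u-1|\leq|\theta|\leq|\tan\theta|\leq\frac{5|\Im w|}{4\beta}.\tag*{\qed}
\end{equation*}

\subsection{Proof of Lemma \ref{lem:net}\label{ss:net}}

An $L$-Lipschitz real function of a standard complex Gaussian vector exceeds its mean by $s>0$ with probability at most $e^{-s^2/L^2}$ \citep[Theorem 5.6]{blm}. For a fixed unit $v$, the variable $f(b,Gv)$ is distributed as $f(|g'|,g)$, with $g'$ an independent copy of $g$, and this is an $L$-Lipschitz function of $(g',g)$.

The unit sphere of $\C^{n-1}$ has an $\eta/4$-net with at most $(1+8/\eta)^{2n}$ points \citep[Corollary 4.2.13]{hdp}. By a union bound,
\begin{equation*}
f(b,Gv)\leq\E f(b,g)+\eta L\sqrt m/2
\end{equation*}
on the whole net, except with probability $(1+8/\eta)^{2n}e^{-\eta^2m/4}$. This is at most $e^{-\eta^2m/8}$ if $M$ is large enough. By Proposition \ref{prop:singular}, $|||G|||\leq|||A|||\leq2\sqrt m$, except with probability $2e^{-m/72}$. Moving from a point of the net to any unit vector within distance $\eta/4$ then changes $f(b,Gv)$ by at most $\eta L\sqrt m/2$.\qed

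\section{Technical lemmas for Section \ref{s:without}\label{a:without}}

\subsection{Proof of Lemma \ref{lem:vc}\label{ss:vc}}

Let $\xi_1,\dots,\xi_m$ be independent uniform signs, independent of $A$. We use three classical facts, where $C$ is an absolute constant.
\begin{itemize}
\item[(a)] For any probability measure $\nu$ and $r\in(0,1)$, a class of indicator functions with VC dimension at most $k$ is covered by $(2/r)^{Ck}$ balls of radius $r$ in $L^2(\nu)$ \citep[Theorem 8.3.18]{hdp}.
\item[(b)] If a finite set $\mathcal T\subset\R^m$ has Euclidean covering numbers $N(r)$, then $\E\max_{y\in\mathcal T}\sum_i\xi_iy_i\leq C\int_0^\infty\sqrt{\log N(r)}\,dr$ \citep[Theorem 8.1.3]{hdp}.
\item[(c)] If changing $\xi_i$ changes a function $R(\xi)$ by at most $2c_i$, then $\E e^R\leq\exp(\E R+\|c\|^2/2)$ \citep[proof of Theorem 6.2]{blm}.
\end{itemize}

First fix $A$. For nonnegative weights $c_i$, set $R(c)=\sup_x\sum_i\xi_ic_is_i(x)$. The functions $i\mapsto\Re(Ax)_i$ form a real vector space of dimension at most $2n$, so the sets $\{i:s_i(x)=1\}$ have VC dimension at most $2n$. Fact (a), with $\nu(\{i\})=c_i^2/\|c\|^2$, and Fact (b) give $\E_\xi R(c)\leq K_0\sqrt n\,\|c\|$ for an absolute constant $K_0$. By (c),
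\begin{equation*}
\E_\xi e^{R(c)}\leq\exp(Kn+\|c\|^2),\qquad K=K_0^2/2.
\end{equation*}
We apply this to the weights that are at most $1$, and bound the other terms of $R(c)$ by $c_i$:
\begin{equation}\label{eq:mgf}
\E_\xi e^{R(c)}\leq\exp\Big(Kn+\sum_i\min(c_i,c_i^2)\Big).
\end{equation}

Now let $A$ be random, and $c_i=\lambda b_i^2$ with $0<\lambda\leq1/2$. Since $e^y\leq1+ye^y$,
\begin{equation*}
\E e^{\min(c_1,c_1^2)}\leq1+\E(c_1^2e^{c_1})=1+\frac{2\lambda^2}{(1-\lambda)^3}\leq e^{16\lambda^2}.
\end{equation*}
Let $\Delta=\sup_x(\E S(x)-S(x))$, and let primes refer to an independent copy of $A$. By Jensen's inequality, the symmetry of the differences, the Cauchy--Schwarz inequality and \eqref{eq:mgf},
\begin{equation*}
\E e^{\lambda m\Delta/2}\leq\E\exp\Big(\frac12\sup_x\sum_i\xi_i\big(c_i's_i'(x)-c_is_i(x)\big)\Big)\leq\E e^{R(c)}\leq e^{Kn+16\lambda^2m}.
\end{equation*}
Markov's inequality with $\lambda=\eta/64$ gives $P(\Delta\geq\eta)\leq\exp(Kn-\eta^2m/256)$.\qed

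\subsection{Proof of Lemma \ref{lem:mean}\label{ss:mean}}

Undoing the rotation of the rows that led to \eqref{eq:normal}, we see that the expectation is the real part of $F=\E(|Z|\overline Z\phase(W))$, where $Z=a_1^*x_0$ and $W=a_1^*x$ are standard Gaussian with correlation $\rho$. We can write $Z=\rho W+\sqrt{1-\rho^2}\,W'$, with $W'$ standard Gaussian and independent of $W$. From $1/|W|=\frac2{\sqrt\pi}\int_0^\infty e^{-\lambda^2|W|^2}d\lambda$ and Fubini's theorem,
\begin{equation*}
F=\frac2{\sqrt\pi}\int_0^\infty\E\big(|Z|\overline ZWe^{-\lambda^2|W|^2}\big)\,d\lambda.
\end{equation*}
Let $s=1/(1+\lambda^2)$. The weight $e^{-\lambda^2|W|^2}$ turns the density of $W$ into $s$ times the complex Gaussian density of variance $s$. Under this new law, $Z$ has variance $V=1-\rho^2(1-s)$, the conditional mean of $W$ given $Z$ is $\rho sZ/V$, and the mean of $|Z|^3$ is $\frac{3\sqrt\pi}4V^{3/2}$. The integrand is therefore $\frac{3\sqrt\pi}4\rho s^2\sqrt V$, and
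\begin{equation*}
F=\frac32\,\rho\int_0^\infty s^2\sqrt{1-\rho^2(1-s)}\,d\lambda.
\end{equation*}
The substitution $\lambda=\tan\phi$, for which $s=\cos^2\phi$, gives $F=\rho h(\rho)$.\qed

\end{document}
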